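\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\reg}{_{\rm reg}}
\newcommand{\fp}{{\mathfrak p}}

\title{Periodic ideals and Gieseker's conjecture\\ for open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gieseker conjectured, and Esnault and Mehta proved, that a simply connected
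smooth projective variety in characteristic $p$ carries only trivial
$F$-divided bundles. Esnault and Srinivas extended this to open varieties with
a boundary of codimension at least two, but only over $\Fb$. We remove the
restriction on the field, and weaken the one on the boundary: the statement
holds for every normal quasi-projective variety on which vector bundles have
finite-dimensional spaces of sections. We also prove a relative version. One
consequence is that $F$-divided bundles on the smooth locus of a normal
projective variety extend over the singularities whenever finite \'etale covers
do. The proof finds a periodic prime ideal in a difference ring attached to the
bundle, and turns it into a Frobenius-periodic bundle over the original field.
\end{abstract}

\section*{Introduction}

By a theorem of Malcev and Grothendieck \cite{Gr}, the finite \'etale covers of
a smooth complex variety control its regular singular connections. If there are
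no covers, there are no connections; and a morphism inducing an isomorphism of
\'etale fundamental groups induces an equivalence between connections. The proof
passes through the topological fundamental group, which is finitely generated.

In characteristic $p$ there is no such group. The place of connections is taken
by $F$-divided bundles, that is, by sequences of vector bundles $E_n$ with
isomorphisms $F^*E_{n+1}\simeq E_n$. On a smooth variety these are the same as
stratified bundles, or $\cO$-coherent $\mathcal D$-modules. Gieseker \cite{G}
conjectured in 1975 that they are all trivial on a smooth projective variety with
$\pi_1=1$. This was proved by Esnault and Mehta \cite{EM}, and recently for
normal proper varieties by Langer and Zhang \cite{LZ}.

The same question for quasi-projective varieties is asked in \cite{ES}; see
\cite{Ki} for a tame variant. Esnault and Srinivas \cite{ES} answer it under two
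hypotheses: the variety has a normal projective compactification whose boundary
has codimension $\geq2$, and the ground field is $\Fb$. We know of no later
result removing the second hypothesis. The obstacle is the following. The method
of \cite{EM} produces a cover of a reduction of the variety over a finite field.
To return to the original field it uses the specialization theorem for $\pi_1$,
and that theorem needs properness.

Following \cite{BV}, call a variety {\em pseudo-proper} if every vector bundle on
it has a finite-dimensional space of sections. The varieties of \cite{ES} are
pseudo-proper. So is the complement of any negative definite curve in a smooth
projective surface, contractible to a projective surface or not. Let $k$ be any
algebraically closed field of characteristic $p>0$.

\begin{thmA}
Let $X$ be a normal, quasi-projective, pseudo-proper variety over $k$. If
$\pi_1(X)=1$, then every $F$-divided bundle on $X$ is trivial.
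\end{thmA}

Esnault \cite[Question 3.2]{E} also asked for the relative statement. After work
of Biswas, Kumar and Parameswaran \cite{BKP}, it was obtained for surjective
morphisms of smooth projective varieties by Sun and Zhang \cite{SZ}. Langer
\cite{La} allows the source to be normal, and also the target when the fibres are
connected. The following result covers all surjective morphisms of normal
projective varieties, and many morphisms which are not proper.

\begin{thmB}
Let $f:Y\to X$ be a dominant morphism of normal quasi-projective varieties over
$k$, with $Y$ pseudo-proper and $f_*\cO_Y$ coherent. If $\pi_1(Y)\to\pi_1(X)$ is
an isomorphism, then $f^*$ is an equivalence between the categories of
$F$-divided bundles on $X$ and on $Y$.
\end{thmB}

For the inclusion of the smooth locus, this gives the analogue in characteristic
$p$ of the theorem of Greb, Kebekus and Peternell \cite{GKP} on extending flat
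bundles (Corollary \ref{cor}).

Our starting point is an idea of \cite{CHP}, in the form given to it by
Chatzidakis and Hrushovski in \cite{CH}. A difference ring may lack
$\sigma$-invariant prime ideals, but a recurrent point of its spectrum yields a
$\sigma^m$-invariant one. We apply this to the ring whose points are the chains
$(E_n)_{n\in\mathbb Z}$ inside a given family of bundles. This replaces the use
of moduli spaces and stability, which are not at hand on an open variety.

A periodic ideal is not yet a periodic bundle. Over $\Fb$ the gap is closed, as
in \cite{EM}, by Hrushovski's theorem on Frobenius. Over other fields we use the
fact that $F^*$ contracts: bundles which agree modulo $\varpi$ have pull-backs
which agree modulo $\varpi^p$. This property can be expressed by one morphism of
parameter schemes. We reduce those schemes to a finite field, and never $X$
itself, so that no specialization theorem is needed. Finally, an estimate on
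poles shows that the bundles $E_n$ do lie in one family.

Some ingredients have close antecedents. Lemma \ref{ideal} is a form of the
existence of skew-periodic solutions, due to Ovchinnikov, Pogudin and Scanlon
\cite{OPS}; the proof given here follows \cite[Lemmas 2.7, 2.8]{CH}. Periodic
points of morphisms were lifted from a closed fibre by Fakhruddin \cite{F}. The
estimate of Lemma \ref{pole} is of the kind used by Anderson \cite{A} for Cartier
operators. For the varieties of \cite{ES}, boundedness is proved there by a
different method.

\medskip\noindent{\bf Plan of the paper}. Section 1 fixes the notation and states
the two theorems which we quote. Section 2 constructs periodic bundles, first
over $\Fb$ and then over an arbitrary $k$. Section 3 proves boundedness, and is
independent of Section 2. Section 4 derives Theorems A and B and their
consequences.

\section{Setting and first definitions}

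\begin{para}{\bf Notation and conventions}.
The field $k$ is algebraically closed of characteristic $p>0$. From now on a
{\em variety} is an integral, normal, quasi-projective $k$-scheme. It comes with
an ample line bundle $\cO(1)$, and $X\reg$ is the smooth locus of $X$. We write
$\pi_1$ for the \'etale fundamental group, and $F$ for the absolute Frobenius of
any scheme of characteristic $p$. Thus $F^*$ commutes with every pull-back. A
{\em parameter scheme} is an affine $k$-scheme of finite type, not necessarily
connected.
\end{para}

\begin{defns}Let $X$ be a variety.
\begin{enumerate}
\item An {\em $F$-divided bundle} $E$ on $X$ is a sequence of vector bundles
$(E_n)_{n\geq0}$, its {\em terms}, with isomorphisms $F^*E_{n+1}\simeq E_n$. A
morphism is a compatible sequence of morphisms. Objects and morphisms need only
be given for large $n$. We call $E$ {\em trivial} if it is a direct sum of copies
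of $(\cO_X)_n$.
\item A vector bundle $H$ is {\em periodic} if $F^{m*}H\simeq H$ for some
$m\geq1$. It then occurs as $E_n$, for infinitely many $n$, in some $F$-divided
bundle $E$.
\item A {\em family} on $X$ is a vector bundle $\cE$ on $X\times T$, where $T$ is
a parameter scheme. For a $k$-algebra $R$ and $t\in T(R)$, we write $\cE_t$ for
the induced bundle on $X_R$. The {\em members} of $\cE$ are the bundles
isomorphic to some $\cE_t$ with $t\in T(k)$.
\end{enumerate}
\end{defns}

\begin{rems}\label{pp}
\begin{enumerate}
\item A torsion-free coherent sheaf on $X$ embeds in some $\cO(c)^u$. So $X$ is
pseudo-proper if and only if all $H^0(X,\cO(c))$ are finite-dimensional. In that
case every torsion-free coherent sheaf has a finite-dimensional space of
sections, and $H^0(X,\cO)=k$.
\item A variety dominated by a pseudo-proper one is pseudo-proper. By (1), so is
a variety which is finite and surjective over a pseudo-proper one.
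\item If $X$ is open in a projective variety $\bar X$, with complement of
codimension $\geq2$, then $X$ is pseudo-proper, because $\bar X$ is normal.
\item Let $X=\bar X\setminus D$, where $\bar X$ is a smooth projective surface
and $D$ is a curve with negative definite intersection matrix. There is an
effective divisor $D'$ with support $D$ which is negative on each component of
$D$. For $j$ large, $\cO(c)(jD')$ has no nonzero section on $D'$. Hence the
spaces $H^0(\bar X,\cO(c)(jD'))$ stabilize, and $X$ is pseudo-proper.
\end{enumerate}
\end{rems}

The next lemma goes back to \cite{G} in the projective case.

\begin{lem}\label{sections}
Let $E$ be an $F$-divided bundle on a pseudo-proper variety $X$.
\begin{enumerate}
\item For large $n$, a section of $E_n$ which vanishes at one point is zero.
\item If all the $E_n$ are trivial vector bundles, then $E$ is trivial.
\end{enumerate}
\end{lem}

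\begin{proof}
The maps $F^*:H^0(X,E_{n+1})\to H^0(X,E_n)$ are injective and $p$-linear, and $k$
is perfect. So the dimensions do not increase, and the maps are bijective for
large $n$. A section of $E_n$ is then of the form $F^{j*}s$ for every $j$. If it
vanishes at a point, it vanishes there to order $p^j$ for every $j$. This gives
(1). In (2) all the spaces have dimension equal to the rank. A basis of
$H^0(X,E_0)$ therefore lifts to compatible bases of the $H^0(X,E_n)$, and these
trivialize $E$.
\end{proof}

\begin{lem}\label{isom}
Let $X$ be pseudo-proper, and let $\cE$, $\cE'$ be families on $X$ over the same
$T$. There is an affine $T$-scheme of finite type whose $R$-points above
$t\in T(R)$ are the isomorphisms $\cE_t\to\cE'_t$, for every $k$-algebra $R$.
\end{lem}

\begin{proof}
Let $\cH$ be a family over $T$. Dualizing a presentation of $\cH^\vee$ gives an
exact sequence
$$0\to\cH\to\cO(c)^u\to\cO(c')^{u'}$$
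on $X\times T$. It stays exact after any base change, since a presentation stays
a presentation and $\cH$ is locally free. Now $H^0(X_R,\cO(c))=H^0(X,\cO(c))
\otimes_kR$ is free of finite rank, and likewise for $c'$. So the sections of
$\cH_t$ are the points of a closed subscheme of an affine space over $T$. Apply
this to the bundles of homomorphisms between $\cE$ and $\cE'$, and impose the
closed conditions $\theta\theta'=1$ and $\theta'\theta=1$.
\end{proof}

In particular, by Chevalley's theorem, the set of $t\in T(k)$ for which $\cE_t$
is a member of a second given family is constructible.

\begin{para}\label{quoted}{\bf Two quoted theorems}.

(1) (Katz \cite[Proposition 4.1.1]{Ka}; see also \cite{LS}.) On a variety $X$,
the pairs consisting of a vector bundle $H$ and an isomorphism
$F^{m*}H\simeq H$ correspond to the continuous finite-dimensional
representations of $\pi_1(X)$ over ${\mathbb F}_{p^m}$. The correspondence is
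compatible with pull-back.

(2) (Hrushovski \cite[Corollary 1.2]{H}; Varshavsky \cite[Theorem 0.1]{V}.) Let
$a,b:Z\to N$ be dominant morphisms of irreducible schemes of finite type over
$\Fb$. Suppose that $N$ is defined over a finite field, with geometric Frobenius
$\rm Fr$. Then for every large $j$ there is $z\in Z(\Fb)$ with
$a(z)={\rm Fr}^j(b(z))$.
\end{para}

\section{Existence of periodic ideals and periodic bundles}

We show here that a family which contains the terms of an $F$-divided bundle also
contains a periodic bundle.

\bigskip\noindent{\bf\large Assumptions}\\
Throughout the section, $X$ is pseudo-proper and $\cE$ is a family on $X$ over
$T$. We are given points $t_0,t_1,\ldots$ of $T(k)$ with
$\cE_{t_n}\simeq F^*\cE_{t_{n+1}}$ for all $n$.

\begin{lem}\label{ideal}
There are $m\geq1$, an integral closed subscheme $N$ of $T$, an integral
parameter scheme $Z$, and dominant morphisms $a,b:Z\to N$, such that $b$ is flat
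and
\begin{equation}\label{link}
\cE_a\simeq F^{m*}\cE_b\quad\hbox{on }X\times Z.
\end{equation}
\end{lem}

\begin{proof}
A {\em chain} over $R$, indexed by an interval of $\mathbb Z$, is a sequence of
points $x_i\in T(R)$ together with isomorphisms
$\cE_{x_i}\simeq F^*\cE_{x_{i+1}}$. By Lemma \ref{isom}, the chains indexed by a
finite interval are the points of a parameter scheme. This scheme is non-empty,
by our assumption. The chains indexed by $\mathbb Z$ are thus the points of
$\Spec S$, where $S$ is a direct limit of nonzero rings. So $S\neq0$, and the
shift of indices makes it a difference ring $(S,\sigma)$.

For $Q\in\Spec S$, let $\fp_i(Q)$ be the prime ideal of $\cO(T)$ which is the
image of $Q$ under $x_i$. In the constructible topology $\Spec S$ is compact, and
the shift is a homeomorphism. Take a minimal non-empty closed invariant subset
$\mathcal K$. All its points are recurrent. Choose $Q\in\mathcal K$ so that the
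dimension of $\fp=\fp_0(Q)$ is as small as possible.

Since $\fp$ is finitely generated, the set of $Q'$ with $\fp_0(Q')\supseteq\fp$
is an open neighbourhood of $Q$. By recurrence, $\fp_m(Q)\supseteq\fp$ for some
$m\geq1$. The minimality of the dimension forces $\fp_m(Q)=\fp$.

Let $N$ be defined by $\fp$. Let $Z$ be the closure, with its reduced structure,
of the image of $Q$ in the scheme of chains indexed by $[0,m]$. Put $a=x_0$ and
$b=x_m$. Both send the generic point of $Z$ to that of $N$, and composing the
isomorphisms of the chain gives (\ref{link}). Replacing $Z$ by a dense affine
open subset, we make $b$ flat.
\end{proof}

The generic point of $Z$ extends to a prime $\sigma^m$-ideal of $S$, as in
\cite[Remarks 1.3(2)]{CH}. We need only this finite piece of that ideal, and we
fix $m,N,Z,a,b$ for the rest of the section.

A {\em path} is a finite or infinite sequence $z_0,z_1,\ldots$ of points of $Z$
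with $b(z_{i+1})=a(z_i)$. For a path $z_0,\ldots,z_{n-1}$ in $Z(k)$,
(\ref{link}) gives
\begin{equation}\label{path}
\cE_{a(z_{n-1})}\simeq F^{mn*}\cE_{b(z_0)}.
\end{equation}

\bigskip\noindent{\bf\large The case $k=\Fb$}

\begin{lem}\label{cycle}
Let $a,b:Z'\to N'$ be dominant morphisms of irreducible schemes of finite type
over $\Fb$. Then $Z'(\Fb)$ contains an infinite periodic path.
\end{lem}

\begin{proof}
Let $\rm Fr$ be the Frobenius of a finite field over which $Z'$, $N'$, $a$ and
$b$ are defined. By \ref{quoted}(2) we find $z$ and $j$ with
$a(z)={\rm Fr}^j(b(z))$. Take $z_i={\rm Fr}^{ij}(z)$.
\end{proof}

When $k=\Fb$, this lemma and (\ref{path}) already give a periodic member of
$\cE$.

\bigskip\noindent{\bf\large Arbitrary $k$}\\
We will lift a periodic path from a closed fibre. The lifted path need not be
periodic, but its bundles come closer and closer to being so. Put $q=p^m$. Let
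$I\to N\times N$ be the scheme, given by Lemma \ref{isom}, whose points above
$(x,x')$ are the isomorphisms $\cE_x\to\cE_{x'}$.

Suppose that $N,Z,I$ and the maps between them have been given affine models of
finite type over a subring $B$ of $k$. We denote the models by the same letters.
For a $B$-algebra $R$, an element $\varpi\in R$ and points $x,x'\in N(R)$, write
$$x\sim x'\pmod\varpi$$
if the reduction of $(x,x')$ modulo $\varpi$ is the image of a point of
$I(R/\varpi)$. We do not interpret the points of this model of $I$ as
isomorphisms of bundles.

\begin{lem}\label{contract}
One can choose a smooth finitely generated $\Fb$-subalgebra $B$ of $k$, and
models over $B$, with the following properties.
\begin{enumerate}
\item $Z$ is flat over $B$, and $b$ is flat. The closed fibres of $N$ and $Z$ are
irreducible, and $a$, $b$ are dominant on them.
\item If $x\equiv x'\pmod\varpi$, then $x\sim x'\pmod\varpi$.
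\item If $z,z'\in Z(R)$ and $b(z)\sim b(z')\pmod\varpi$, then
$a(z)\sim a(z')\pmod{\varpi^q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) is obtained by the usual spreading out. For (2), spread out the
identity section $N\to I$ above the diagonal.

For (3), we first work over $k$. A superscript $(q)$ denotes base change along
the $q$-th power map of $k$, and $\varphi:N\to N^{(q)}$ is the relative
Frobenius. Let $P$ be the parameter scheme of triples
$(z,z',\theta)\in Z\times Z\times I^{(q)}$ such that $\theta$ lies above
$(\varphi b(z),\varphi b(z'))$.

\smallskip\noindent{\bf Claim}. There is a $k$-morphism $\mu:P\to I$ such that
$\mu(z,z',\theta)$ lies above $(a(z),a(z'))$.

Given a $k$-algebra $R$, let $R'$ be the same ring, made into a $k$-algebra
through the $q$-th power map of $k$. Then $I^{(q)}(R)=I(R')$, and similarly for
$N$. The $q$-th power map $R\to R'$ is a homomorphism of $k$-algebras, and it
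sends $x\in N(R)$ to $\varphi(x)\in N(R')$. The map $F^m$ on $X_R$ is the
composite of the relative Frobenius $X_R\to X_{R'}$ and the map $X_{R'}\to X_R$
induced by $R\to R'$. So the relative Frobenius pulls $\cE_{\varphi(x)}$ back to
$F^{m*}\cE_x$. If $(z,z',\theta)\in P(R)$, it therefore pulls $\theta$ back to an
isomorphism $F^{m*}\cE_{b(z)}\to F^{m*}\cE_{b(z')}$. By (\ref{link}) this is an
isomorphism $\cE_{a(z)}\to\cE_{a(z')}$. The construction is functorial in $R$,
which proves the claim.

\smallskip
Enlarge $B$ so that $\mu$ is defined over it, with $(q)$ now meaning base change
along the $q$-th power map of $B$. Let $R$ be a $B$-algebra, and let
$\theta\in I(R/\varpi)$ lie above the reduction of $(b(z),b(z'))$. The $q$-th
power map is a homomorphism of $B$-algebras $R/\varpi\to(R/\varpi^q)'$. It
carries $\theta$ to a point of $I^{(q)}(R/\varpi^q)$ above the reduction of
$(\varphi b(z),\varphi b(z'))$. Applying $\mu$ gives (3).
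\end{proof}

\begin{prop}\label{periodic}
Some member of $\cE$ is periodic. More precisely, if all the $t_n$ lie in a
constructible set $C\subseteq T(k)$, then $\cE_t$ is periodic for some $t\in C$.
\end{prop}

\begin{proof}
The second assertion follows from the first, on replacing $T$ by a finite
disjoint union of affine locally closed subsets which cover exactly $C$.

Take $B$ as in Lemma \ref{contract}, and a closed point $s$ of $\Spec B$. Send a
system of \'etale coordinates centred at $s$ to algebraically independent
elements of $\tau\Fb[[\tau]]$. This defines an injection $B\to\Fb[[\tau]]$ with
centre $s$. Let $\Omega$ be an algebraic closure of $\Fb((\tau))$, and $R$ its
valuation ring.

We use a standard lifting property. Let $R_0\subset R$ be the ring of integers of
a finite extension of $\Fb((\tau))$, and let $V$ be flat and of finite type over
$R_0$. Then each closed point of the special fibre of $V$ is the reduction of a
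point of $V(R)$. Indeed, by flatness the local ring at this point has a
one-dimensional integral quotient in which $\tau\neq0$, and that quotient is
finite over the complete ring $R_0$.

By Lemma \ref{cycle}, the fibre of $Z$ at $s$ contains an infinite path
$(\bar z_i)$ of some period $n\geq1$. Since $Z$ is flat over $B$, we can lift
$\bar z_0$ to $z_0\in Z(R)$. Since $b$ is flat, we can then lift $\bar z_{i+1}$
to $z_{i+1}\in Z(R)$ with $b(z_{i+1})=a(z_i)$, for $i=0,1,\ldots$ in turn.

Put $x_i=b(z_i)$, so that $x_{i+1}=a(z_i)$. The points $x_0$ and $x_n$ have the
same reduction. They are therefore congruent modulo some nonzero non-unit
$\varpi\in R$. Parts (2) and (3) of Lemma \ref{contract} give, by induction on
$i$,
\begin{equation}\label{close}
x_i\sim x_{i+n}\pmod{\varpi^{q^i}}.
\end{equation}

Let $W$ be the affine $B$-scheme of finite type whose points are the paths
$(y_0,\ldots,y_{n-1})$ in $Z$, together with a point of $I$ above
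$(b(y_0),a(y_{n-1}))$. By (\ref{close}), the path $(z_i,\ldots,z_{i+n-1})$
provides a point of $W(R/\varpi^{q^i})$, for every $i$. So no power of $\varpi$
is zero in $\cO(W)\otimes_BR$. As $\Omega=R[1/\varpi]$, the scheme $W_\Omega$ is
non-empty. Since $B\to\Omega$ is injective, $W$ has a non-empty generic fibre,
and so $W(k)\neq\emptyset$.

For a point of $W(k)$ we have $\cE_{b(y_0)}\simeq\cE_{a(y_{n-1})}$, by the
definition of $I$ over $k$. By (\ref{path}), $\cE_{b(y_0)}$ is periodic.
\end{proof}

\section{Bounding the terms of an $F$-divided bundle}

Let $X$ be a variety of dimension $d$, with function field $K$. Let
$x=(x_1,\ldots,x_d)$ be \'etale coordinates on an affine open subset $U$ of
$X\reg$. The monomials $x^i$ with $0\leq i_1,\ldots,i_d<p^n$ form a basis of
$\cO(U)$ over $\cO(U)^{p^n}$, and of $K$ over $K^{p^n}$. For $g\in K$ we define
$\psi_{n,i}(g)\in K$ by
$$g=\sum_ix^i\,\psi_{n,i}(g)^{p^n}.$$

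\begin{lem}\label{pole}
Let $w$ be the valuation of a prime divisor of $X$. There is a constant $c$ such
that $w(\psi_{n,i}(g))\geq p^{-n}w(g)-c$ for all $n$, $i$ and $g$.
\end{lem}

\begin{proof}
Take $n=1$ first. The maps $\psi_{1,i}$ are additive, and
$\psi_{1,i}(h^pg)=h\,\psi_{1,i}(g)$. The valuation ring $\cO_w$ is finite over
$\cO_w^p$, so $w$ is bounded below on $\psi_{1,i}(\cO_w)$. Dividing $g$ by a
suitable $p$-th power of a uniformizer, we get
$w(\psi_{1,i}(g))\geq w(g)/p-c_0$ for some constant $c_0\geq0$.

In general $\psi_{n,i}$ is a composite of $n$ maps of the form $\psi_{1,j}$. The
total loss is at most $c_0(1+p^{-1}+\cdots)\leq2c_0$.
\end{proof}

\begin{lem}\label{generate}
There is an integer $e$, depending only on $X$ and $\cO(1)$, with the following
property. For every $F$-divided bundle $E$ on $X$ and all large $n$, the global
sections of $E_n(e)$ generate it on $X\reg$.
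\end{lem}

\begin{proof}
Cover $X\reg$ by finitely many affine open sets with \'etale coordinates, each of
the form $U=\{h\neq0\}$ for a section $h$ of a positive power of $\cO(1)$. It is
enough to treat one of them: a common $e$ is then obtained by multiplying the
sections by further powers of the various $h$.

As $E_0=F^{n*}E_n$, every $s\in E_0(U)$ can be written uniquely as
$$s=\sum_ix^i\,F^{n*}(s_{n,i}),\qquad s_{n,i}\in E_n(U).$$
Let $s$ range over a fixed finite set of generators of $E_0(U)$. Then the
$F^{n*}(s_{n,i})$ generate $E_0(U)$. Since $F$ is faithfully flat on $U$, the
$s_{n,i}$ generate $E_n(U)$.

Let $w$ be one of the finitely many prime divisors of $X$ on which $h$ vanishes.
Take a basis $(v_j)$ of $E_n$ at its generic point. Then $(F^{n*}v_j)$ is a basis
of $E_0$ there. If $s=\sum_jg_jF^{n*}v_j$, then
$s_{n,i}=\sum_j\psi_{n,i}(g_j)v_j$. The number $\min_jw(g_j)$ is the order of $s$
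along $w$, and does not depend on $n$. By Lemma \ref{pole}, for large $n$ all the
$s_{n,i}$ have poles of order at most $c+1$ along $w$.

So there is $l$, independent of $E$ and $n$, such that for large $n$ the
$h^ls_{n,i}$ are regular in codimension one. As $X$ is normal, they are global
sections of a fixed twist of $E_n$. They generate it on $U$.
\end{proof}

\begin{prop}\label{bounded}
Let $X$ be pseudo-proper, and $r\geq1$. There is a family on $X$ such that, for
every $F$-divided bundle $E$ of rank $r$, all but finitely many $E_n$ are among
its members. In particular, all periodic bundles of rank $r$ are among its
members.
\end{prop}

\begin{proof}
Put $u=r+d$. At a given point, $u$ vectors fail to span a space of dimension $r$
on a locus of codimension $d+1$. So $u$ general sections of $E_n(e)$ generate it
on $X\reg$, for large $n$. The same holds for the dual $F$-divided bundle. We
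obtain maps
$$\cO(-e)^u\to E_n\to\cO(e)^u,$$
of which the first is surjective on $X\reg$ and the second is injective. Their
composite is a point $t$ of the affine space $T_0$ of $u\times u$ matrices with
entries in $H^0(X,\cO(2e))$. This space is finite-dimensional, since $X$ is
pseudo-proper. If $G(t)$ denotes the image sheaf of $t$, then
$E_n\simeq G(t)^{\vee\vee}$. Indeed, both sheaves are reflexive, and they agree
outside a subset of codimension $\geq2$.

It remains to put those $G(t)^{\vee\vee}$ which are locally free of rank $r$ into
one family. We use Noetherian induction on $T_0$. Let $T\subseteq T_0$ be closed
and integral, and let $\cG$ be the image of the universal matrix on $X\times T$.
By generic flatness we may replace $T$ by a dense affine open subset over which
$\cG^{\vee\vee}$ is flat, with fibres $G(t)^{\vee\vee}$. The locus where
$\cG^{\vee\vee}$ is not locally free of rank $r$ is closed. By flatness, it meets
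$X\times\{t\}$ exactly when the fibre at $t$ is not locally free of rank $r$. Its
image in $T$ is constructible, so after shrinking $T$ again that image is either
$T$ or empty. In the first case we discard $T$; in the second, $\cG^{\vee\vee}$
is a family. The disjoint union of the finitely many families so obtained is as
required.
\end{proof}

\section{Using periodic bundles to get descent}

We first descend the terms of an $F$-divided bundle one at a time. This step is
valid for an arbitrary morphism.

\begin{prop}\label{terms}
Let $f:Y\to X$ be a morphism of pseudo-proper varieties which induces an
isomorphism on $\pi_1$, and let $E$ be an $F$-divided bundle on $Y$. Then every
$E_n$ is isomorphic to the pull-back of a vector bundle on $X$.
\end{prop}

\begin{proof}
Let $r$ be the rank of $E$. Let $\cE$, over $T$, and $\cG$ be the families on $Y$
and on $X$ given by Proposition \ref{bounded}. For large $n$, choose
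$t_n\in T(k)$ with $E_n\simeq\cE_{t_n}$. Let $C$ be the constructible set of
those $t\in T(k)$ for which $\cE_t$ is not a member of $f^*\cG$.

By \ref{quoted}(1) and the hypothesis on $\pi_1$, each periodic bundle on $Y$ is
the pull-back of a periodic bundle on $X$. In rank $r$ the latter is a member of
$\cG$. So no $\cE_t$ with $t\in C$ is periodic. By Proposition \ref{periodic},
$t_n\notin C$ for infinitely many $n$. Finally, if $E_n\simeq f^*G$, then
$E_{n-j}\simeq f^*F^{j*}G$ for all $j\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Proposition \ref{terms} to $X\to\Spec k$. All the $E_n$ are trivial vector
bundles, and Lemma \ref{sections}(2) concludes.
\end{proof}

For Theorem B we must also descend the isomorphisms between the terms. This is
immediate when $f_*\cO_Y=\cO_X$. The finite case needs one more lemma.

\begin{lem}\label{finite}
Let $f:Y\to X$ be a finite surjective morphism of varieties which is surjective
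on $\pi_1$. Let $g:W\to X$ be the normalization of $X$ in a normal closure $M$ of
$k(Y)/k(X)$. There is $l\geq0$ with the following property. Let $H$ be a vector
bundle on $X$ such that no nonzero section of $g^*H$ has a zero. Then for every
section $s$ of $f^*H$, the section $F^{l*}s$ is the pull-back of a section of
$F^{l*}H$.
\end{lem}

\begin{proof}
Let $\Gamma={\rm Aut}(M/k(X))$ and $\Delta={\rm Aut}(M/k(Y))$. Choose $l$ so that
$p^l$-th powers of elements of $M^\Gamma$ lie in $k(X)$. Let $\Gamma_0$ be the
normal subgroup of $\Gamma$ generated by the stabilizers of the closed points of
$W$.

The group $\Gamma/\Gamma_0$ acts freely on $W/\Gamma_0$. So
$W/\Delta\Gamma_0\to W/\Gamma$ is a connected \'etale cover, and it acquires a
section over $W/\Delta$. The maps $W/\Gamma\to X$ and $W/\Delta\to Y$ are finite,
surjective and radicial, so they induce isomorphisms on $\pi_1$. The surjectivity
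of $\pi_1(Y)\to\pi_1(X)$ now forces the cover to have degree one. That is,
$\Delta\Gamma_0=\Gamma$.

If $\gamma\in\Gamma$ fixes a closed point, it acts trivially on the fibre of
$g^*H$ there. For any section $s'$ of $g^*H$, the section $\gamma s'-s'$ vanishes
at that point, and hence is zero. Thus $\Gamma_0$ acts trivially on
$H^0(W,g^*H)$. The pull-back of $s$ to $W$ is fixed by $\Delta$, and therefore by
$\Gamma$. Its coordinates in a local basis of $H$ lie in $M^\Gamma$ and are
integral over $\cO_X$. Their $p^l$-th powers lie in $k(X)$, and so in $\cO_X$.
These powers are the coordinates of $F^{l*}s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X'$ be the relative spectrum of $f_*\cO_Y$ over $X$. It is normal because
$Y$ is, and it is finite and surjective over $X$. The morphism $h:Y\to X'$ is
dominant, and $h_*\cO_Y=\cO_{X'}$. By Remark \ref{pp}(2), both $X'$ and $X$ are
pseudo-proper.

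By the projection formula, $H^0(Y,h^*H)=H^0(X',H)$ for every vector bundle $H$ on
$X'$. Applying this to finite \'etale algebras and looking at idempotents, we see
that a connected \'etale cover of $X'$ stays connected over $Y$. So
$\pi_1(Y)\to\pi_1(X')$ is surjective. As its composite with
$\pi_1(X')\to\pi_1(X)$ is bijective, both maps are isomorphisms.

The same formula shows that $h^*$ is fully faithful on vector bundles, and hence
on $F$-divided bundles. If $E$ is $F$-divided on $Y$, then $E_n\simeq h^*G_n$ by
Proposition \ref{terms}, and the isomorphisms $F^*E_{n+1}\simeq E_n$ descend to
$X'$. So $h^*$ is an equivalence. We may therefore assume that $f$ is finite and
surjective. Take $g:W\to X$ and $l$ as in Lemma \ref{finite}. Note that $W$ is
pseudo-proper.

\smallskip\noindent{\em Full faithfulness}.
Since $f$ is dominant, $f^*$ is faithful. Let $G,G'$ be $F$-divided on $X$, and
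put $H_n={\mathcal Hom}(G_n,G'_n)$. A morphism $f^*G\to f^*G'$ is a compatible
sequence of sections $s_n$ of the $f^*H_n$. By Lemma \ref{sections}(1) on $W$,
the bundles $H_n$ satisfy the hypothesis of Lemma \ref{finite} for large $n$.
Hence $s_n=F^{l*}s_{n+l}$ comes from $X$. The descended sections are compatible,
since $f^*$ is injective on sections.

\smallskip\noindent{\em Essential surjectivity}.
Let $E$ be $F$-divided on $Y$. By Proposition \ref{terms}, we may identify each
$E_n$ with $f^*B_n$, for a vector bundle $B_n$ on $X$. The isomorphism
$F^*E_{n+1}\to E_n$ becomes a section $\beta_n$ of $f^*H_n$, where now
$H_n={\mathcal Hom}(F^*B_{n+1},B_n)$. The bundle $g^*H_n$ is isomorphic to the
pull-back to $W$ of ${\mathcal End}(E_n)$, and these pull-backs form an
$F$-divided bundle. So, by Lemmas \ref{sections}(1) and \ref{finite}, for large
$n$ we have $F^{l*}\beta_n=f^*\gamma_n$ with
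$$\gamma_n:F^{(l+1)*}B_{n+1}\to F^{l*}B_n.$$
As $f$ is surjective, $\gamma_n$ is an isomorphism. The bundles
$G_n=F^{l*}B_{n+l}$ and the maps $\gamma_{n+l}$, for large $n$, define an
$F$-divided bundle $G$ on $X$. The isomorphisms $F^{l*}E_{n+l}\simeq E_n$
identify $f^*G$ with $E$.
\end{proof}

We list some special cases. Recall that varieties are normal, and that $k$ is an
arbitrary algebraically closed field of characteristic $p$.

\begin{cor}\label{cor}
\begin{enumerate}
\item Let $X$ be a smooth open subset of a projective variety, with complement of
codimension $\geq2$. If $\pi_1(X)=1$, then every stratified bundle on $X$ is
trivial. If $\pi_1(X)$ is finite, then every stratified bundle becomes trivial on
the universal cover.
\item A surjective morphism of projective varieties which induces an isomorphism
on $\pi_1$ induces an equivalence on $F$-divided bundles.
\item Let $X$ be projective, with $\pi_1(X\reg)\to\pi_1(X)$ an isomorphism. Then
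every stratified bundle on $X\reg$ extends uniquely to an $F$-divided bundle on
$X$.
\item Let $X$ be projective, with strongly $F$-regular singularities. There is a
finite surjective morphism $\tilde X\to X$, \'etale in codimension one, such that
every stratified bundle on $\tilde X\reg$ extends to an $F$-divided bundle on
$\tilde X$.
\end{enumerate}
\end{cor}

\begin{proof}
On a smooth variety, stratified and $F$-divided bundles are the same, by a
theorem of Katz \cite[Theorem 1.3]{G}. So (1) follows from Theorem A and Remarks
\ref{pp}(2), (3). Parts (2) and (3) are instances of Theorem B; in (3) the direct
image of $\cO_{X\reg}$ is $\cO_X$.

For (4), it is proved in \cite{BCGST} that $X$ has a finite cover $\tilde X$,
\'etale in codimension one, such that every finite cover of $\tilde X$ which is
\'etale in codimension one is \'etale. This means that
$\pi_1(\tilde X\reg)\simeq\pi_1(\tilde X)$, and (3) applies.
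\end{proof}

Two parts of the questions mentioned in the introduction are not treated here. A
simply connected variety has only constant regular functions, by Artin--Schreier
theory, but this alone does not give pseudo-properness. Without that hypothesis
we lose both Lemma \ref{isom} and Proposition \ref{bounded}. For a morphism which
is not dominant, Proposition \ref{terms} still descends each term of an
$F$-divided bundle, but we have not shown that the descents can be chosen
compatibly.

\begin{thebibliography}{BCGST}

\bibitem[A]{A} G. Anderson, An elementary approach to $L$-functions mod $p$,
J. Number Theory 80 (2000).

\bibitem[BCGST]{BCGST} B. Bhatt, J. Carvajal-Rojas, P. Graf, K. Schwede,
K. Tucker, \'Etale fundamental groups of strongly $F$-regular schemes, Int. Math.
Res. Not. (2019).

\bibitem[BKP]{BKP} I. Biswas, M. Kumar, A. J. Parameswaran, Isomorphism of
\'etale fundamental groups lifts to isomorphism of stratified fundamental group,
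2025.

\bibitem[BV]{BV} N. Borne, A. Vistoli, The Nori fundamental gerbe of a fibered
category, J. Algebraic Geom. 24 (2015).

\bibitem[CH]{CH} Z. Chatzidakis, E. Hrushovski, Revisiting virtual difference
ideals, arXiv preprint, 2016.

\bibitem[CHP]{CHP} Z. Chatzidakis, E. Hrushovski, Y. Peterzil, Model theory of
difference fields, II: periodic ideals and the trichotomy in all characteristics,
Proc. London Math. Soc. 85 (2002).

\bibitem[E]{E} H. Esnault, Flat bundles in characteristic $0$ and $p>0$, in:
European Congress of Mathematics (Krak\'ow, 2012), Eur. Math. Soc., 2013.

\bibitem[EM]{EM} H. Esnault, V. Mehta, Simply connected projective manifolds in
characteristic $p>0$ have no nontrivial stratified bundles, Invent. Math. 181
(2010), 449--465.

\bibitem[ES]{ES} H. Esnault, V. Srinivas, Simply connected varieties in
characteristic $p>0$, with an appendix by J.-B. Bost, Compos. Math. 152 (2016).

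\bibitem[F]{F} N. Fakhruddin, Questions on self maps of algebraic varieties,
J. Ramanujan Math. Soc. 18 (2003).

\bibitem[G]{G} D. Gieseker, Flat vector bundles and the fundamental group in
non-zero characteristics, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 1--31.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus, T. Peternell, \'Etale fundamental groups
of Kawamata log terminal spaces, flat sheaves, and quotients of abelian
varieties, Duke Math. J. 165 (2016).

\bibitem[Gr]{Gr} A. Grothendieck, Repr\'esentations lin\'eaires et
compactification profinie des groupes discrets, Manuscripta Math. 2 (1970).

\bibitem[H]{H} E. Hrushovski, The elementary theory of the Frobenius
automorphisms, arXiv:math/0406514.

\bibitem[Ka]{Ka} N. Katz, $p$-adic properties of modular schemes and modular
forms, in: Lecture Notes in Math. 350, Springer, 1973.

\bibitem[Ki]{Ki} L. Kindler, Evidence for a generalization of Gieseker's
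conjecture on stratified bundles in positive characteristic, arXiv:1210.7634.

\bibitem[La]{La} A. Langer, Relative Gieseker's problem on $F$-divided bundles,
arXiv:2510.10583.

\bibitem[LS]{LS} H. Lange, U. Stuhler, Vektorb\"undel auf Kurven und
Darstellungen der algebraischen Fundamentalgruppe, Math. Z. 156 (1977), 73--83.

\bibitem[LZ]{LZ} A. Langer, L. Zhang, $F$-divided bundles on normal $F$-finite
schemes, arXiv:2510.10582.

\bibitem[OPS]{OPS} A. Ovchinnikov, G. Pogudin, T. Scanlon, Effective difference
elimination and Nullstellensatz, J. Eur. Math. Soc. 22 (2020).

\bibitem[SZ]{SZ} X. Sun, L. Zhang, The \'etale fundamental group and $F$-divided
sheaves in characteristic $p>0$, arXiv:2509.24360.

\bibitem[V]{V} Y. Varshavsky, Intersection of a correspondence with a graph of
Frobenius, J. Algebraic Geom. 27 (2018).

\end{thebibliography}
\end{document}
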